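\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\SBr}{SBr}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Co}{Co}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sm}{\setminus}

\title[Spherical/braid twist groups, one arc at a time]{Presenting spherical/braid twist groups one arc at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu and Zhou found finite presentations for the braid twist group of a decorated surface, and hence for the spherical twist group of the 3-Calabi--Yau category of an unpunctured marked surface. We give a short proof of their theorems. The point is that gluing a band to a surface with at least three decorating points adds one generator to the braid twist group, subject only to commutation and braid relations. The only presentation taken as known is Artin's.
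\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=========================================================
\section{Introduction}
%=========================================================

The half twists along a chain of arcs in a disk generate Artin's braid group, and their relations can be read off from the chain \cite{A}. On a general surface the half twists generate only a subgroup of the surface braid group, called the braid twist group. Qiu and Zhou \cite{QZ} showed how to read off its relations from a triangulation. This paper gives a simpler proof of their result.

\subsection{Motivation}

A triangulation $\TT$ of an unpunctured marked surface $S$ determines a quiver with potential $(Q_\TT,W_\TT)$, and through it a 3-Calabi--Yau category. Bridgeland and Smith \cite{BS} described stability conditions on this category by quadratic differentials. Qiu \cite{Q1} identified its spherical twist group with the braid twist group $\BT(S)$, where $S$ is decorated with one point in each triangle. King and Qiu \cite{KQ} then used the presentation in \cite{QZ} to prove that the principal component of the stability space is simply connected. Versions with punctures appear in \cite{Q2,QZ2}.

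\subsection{Braid groups via quivers with potential}

The main result of \cite{QZ} says that, for every $\TT$, the group $\BT(S)$ is isomorphic to a group $\Br(Q_\TT,W_\TT)$ given by seven kinds of local relations. The original proof has four stages. It rewrites the Bellingeri--Godelle presentation \cite{BG} of the surface braid group. It obtains a first presentation of $\BT(S)$ by checking, relation by relation, that a free group acts on a candidate group. It compares this presentation with one special triangulation. Finally, it reaches the other triangulations by a case-by-case proof of mutation invariance. The second and fourth stages each need an appendix of calculations.

We argue by cutting the surface instead. Let $K(S)$ be the kernel of the map from the surface braid group to $H_1(S)$. With at least three decorating points this is $\BT(S)$. Cut $S$ along a non-separating arc to get $F$, and let $\eta$ be a closed arc crossing the cut once. We show that
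\begin{equation}\label{eq:intro}
K(S)=\Big\langle\, K(F),\ \eta \ \Big|\
\begin{array}{l}
\eta\text{ commutes with }K(F\sm\eta),\\
\eta\text{ braids with the closed arcs in $F$ adjacent to it}
\end{array}\Big\rangle .
\end{equation}
The proof uses a single automorphism, which needs no calculation because it carries one presentation term by term to another. Both presentations of \cite{QZ} follow from \eqref{eq:intro} by induction, independently of each other. Every triangulation is treated directly, so mutation invariance becomes a consequence. We also cover the surfaces with at most three decorating points, which \cite{QZ} leaves to a direct calculation.

\subsection{Relation with earlier work}

Theorems~\ref{thm:pre} and~\ref{thm:main} and Corollary~\ref{cor:st} are due to Qiu and Zhou. When $F$ is a disk, \eqref{eq:intro} is the theorem of Kent and Peifer \cite{KP} on annular braids. We borrow their idea of splitting off a rotation as a semidirect factor. Qiu and Zhou also use a semidirect product, with a free group of point pushes.

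Presenting braid groups by the edges of a graph goes back to Sergiescu \cite{Se}. Computing them from a stratification of configuration space goes back to Fox and Neuwirth \cite{FN}. An and Park \cite{AP} obtain an HNN extension like the one in Lemma~\ref{lem:cut} for braid groups of complexes. Lemma~\ref{lem:tether} is implicit in the presentations of \cite{Be,BG}. The equality $K(S)=\BT(S)$ is known \cite[Lemma~5.7]{BMQS}, \cite{Q2}, as are generation statements like Corollary~\ref{cor:gen}; see \cite{Q1} and \cite[\S4.2]{BaS}. None of these results is assumed below.

\subsection{Contents and notations}

Section~\ref{sec:pre} fixes the background, and Section~\ref{sec:cut} describes the effect of a cut on the surface braid group. Sections~\ref{sec:bt} and~\ref{sec:st} contain the following results.
\begin{description}
\item[Theorem~\ref{thm:glue}] The gluing formula \eqref{eq:intro}.
\item[Theorem~\ref{thm:pre}] The presentation for a decorated surface.
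\item[Theorem~\ref{thm:main}] The presentation via any triangulation, and its behaviour under flips.
\item[Corollary~\ref{cor:st}] The presentation for spherical twist groups.
\end{description}
We use these conventions.
\begin{itemize}
\item In a product $ab$ the factor $b$ acts first, and $a^b=b^{-1}ab$.
\item $\Co(a,b)$ means $ab=ba$, and $\Br(a,b)$ means $aba=bab$, that is, $a^b=b^{a^{-1}}$. For a set $M$ we write $\Co(a,M)$ or $\Br(a,M)$ for the relations with all its elements.
\item For a group $G$, we write $\langle G,z\mid R\rangle$ for the quotient of $G*\langle z\rangle$ by the relations $R$.
\end{itemize}
Conjugating by $q^{-1}$ shows that, for $R=\Co$ or $R=\Br$,
\begin{equation}\label{eq:shift}
R(p^q,r)\Longleftrightarrow R(p,q^r)\qquad\text{whenever $\Br(q,r)$ holds.}
\end{equation}

%=========================================================
\section{Preliminaries}\label{sec:pre}
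%=========================================================

\subsection{Decorated surfaces and their braid groups}

Let $S$ be a compact connected oriented surface of genus $g$ with $b\ge1$ boundary components, \emph{decorated} by a set $\Delta$ of $\aleph\geq1$ interior points. Its \emph{rank} is $k=2g+b-1$, the rank of $H_1(S)=H_1(S;\mathbb Z)$. The \emph{surface braid group} $\SBr(S)$ is the fundamental group, based at $\Delta$, of the space of $\aleph$-point subsets of the interior of $S$. By the Birman exact sequence \cite[Theorem~9.1]{FM}, it is a subgroup of the mapping class group of $(S,\Delta)$ relative to $\partial S$.

A \emph{closed arc} is an embedded arc in the interior which joins two distinct decorating points and contains no other. The same letter denotes its isotopy class and its \emph{braid twist}, the anticlockwise half twist along it. Thus $\Psi(\eta)=\Psi\eta\Psi^{-1}$ for a mapping class $\Psi$. The braid twists generate the \emph{braid twist group} $\BT(S)$. Adding up the strands of a braid gives a surjection $\SBr(S)\to H_1(S)$. Its kernel $K(S)$ contains $\BT(S)$.

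Two closed arcs are \emph{adjacent} if their intersection is one common endpoint. A \emph{tether} is an embedded arc from a point of $\partial S$, its \emph{foot}, to a decorating point, with interior missing $\partial S\cup\Delta$. We use the following standard facts.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Disjoint closed arcs commute.
\item Adjacent closed arcs $a,b$ satisfy $\Br(a,b)$. The closed arc $a^b=b^{a^{-1}}$ is obtained by pushing $a\cup b$ off the common endpoint, into the sector running clockwise from $a$ to $b$.
\item $\SBr(S)$ acts transitively on the isotopy classes of tethers with a given foot.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition of a half twist. For (3), pull the decorating point along its tether until it is next to the foot, and use that the configuration space of the other points is connected.
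\end{proof}

Let $Y$ be a graph in $S$ with connected complement, each of whose components meets $\partial S$. We regard $S\sm Y$ as a surface decorated by $\Delta\sm Y$, by removing a regular neighbourhood of $Y\cup\partial S$. The inclusion of a subsurface is injective on mapping class groups when every complementary component meets $\partial S$ \cite[Corollary~4.2]{PR}. So $\SBr(S\sm Y)$ is a subgroup of $\SBr(S)$.

A \emph{cut} is a properly embedded arc $\alpha$ which misses $\Delta$ and has connected complement. We only remove cuts and tethers, one after another. Removing a cut lowers $k$ by one. Removing a tether lowers $\aleph$ by one and keeps the homotopy type. In both cases the inclusion is injective on $H_1$, so $K(S\sm Y)=K(S)\cap\SBr(S\sm Y)$.

\subsection{Spines}\label{sec:spine}

A \emph{spine} of $S$ is an embedded graph with vertex set $\Delta$ which is a deformation retract of $S$ and has no loops. Its edges are closed arcs. An edge $\eta$ that lies on a cycle has a dual cut $\alpha$, crossing the spine in just one point of $\eta$. The other edges form a spine of $F=S\sm\alpha$, and the two halves of $\eta$ are tethers in $F$.

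We shall need a spine of $F\sm\eta$. At an endpoint $u$ of $\eta$, choose an edge $x$ adjacent to $\eta$. Slide the ends at $u$ of all edges other than $x$ and $\eta$ along $x$ to its far end, without crossing $\eta$. Then delete $x$ and $u$. We call this \emph{contracting} $x$. Next contract an edge at the other endpoint of $\eta$. These moves preserve the property of being a deformation retract of $F$. The resulting graph lies in $F\sm\eta$, so it is a spine of $F\sm\eta$ provided that it has no loops. Its new edges are given by Lemma~\ref{lem:basic}(2).

\subsection{Decorated marked surfaces and quivers with potential}\label{sec:MS}

Suppose that $S$ has finitely many marked points, all on $\partial S$ and at least one on each boundary component. Let $\TT$ be a triangulation with these vertices, and suppose that each triangle contains exactly one decorating point. Then $\TT$ is called a triangulation of the \emph{decorated marked surface} $S$. The closed arcs dual to the arcs of $\TT$ form a spine $\TT^*$. Its valencies are at most three, and at least one is smaller. As $\TT^*$ has $\aleph+k-1$ edges, this gives
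\begin{equation}\label{eq:count}
\aleph\ge 2k-1 .
\end{equation}

The quiver $Q_\TT$ of \cite{FST,LF} has the arcs of $\TT$ as vertices, and we identify these with the edges of $\TT^*$. It has an arrow $a\to b$ for each triangle in which the side $b$ follows the side $a$ clockwise. The potential $W_\TT$ has one \emph{term} $(a,b,c)$, the $3$-cycle $a\to b\to c\to a$, for each trivalent vertex of $\TT^*$ with edges $a,b,c$ in clockwise order. The number of arrows between two edges is the number of their common endpoints. Since all marked points lie on the boundary, $\TT^*$ has no triple edges and $Q_\TT$ has no $2$-cycles. Hence two edges with the same endpoints are joined by a double arrow $b\rightrightarrows c$.

%=========================================================
\section{Cutting a surface braid group}\label{sec:cut}
%=========================================================

Let $\aleph\ge2$, let $\alpha$ be a cut and put $F=S\sm\alpha$. Let $C$ be an oriented simple closed curve which meets $\Delta$ and crosses $\alpha$ exactly once. Denote by $t$ the braid that moves each point of $C\cap\Delta$ along $C$ to the next one. Let $\lambda_-$ and $\lambda_+$ be the segments of $C$ joining $\alpha$ to the decorating points just before and just after it (Figure~\ref{fig:C}). Each is a tether in $F$. Put $L_\pm=\SBr(F\sm\lambda_\pm)$.

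\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.9]
\draw[thick,red](-4.5,0)--(4.5,0);
\draw[thick,blue](0,-1)--(0,1) node[above]{$\alpha$};
\draw[very thick](-.7,1)--(.7,1) (-.7,-1)--(.7,-1);
\foreach \j in {-4.5,-1.5,1.5,4.5}{\draw[fill=white](\j,0)circle(.08);}
\draw(-4.5,-.1)node[below]{$w$} (4.5,-.1)node[below]{$w$}
(-3,0)node[above]{$x$} (3,0)node[above]{$y$} (.35,0)node[above]{$\eta$}
(-.75,0)node[below]{$\lambda_-$} (.75,0)node[below]{$\lambda_+$};
\draw[->,>=stealth](2.3,-.6)--node[below]{$t$}(3.7,-.6);
\end{tikzpicture}
\caption{A curve $C$ through three decorating points. The two copies of $w$ are identified.}\label{fig:C}
\end{figure}

Let $X_j$ be the space of configurations with exactly $j$ points on $\alpha$. It is the product of an open $j$-cell with the configuration space of $\aleph-j$ points in $F$, so it is a connected submanifold of codimension $j$. A \emph{meridian} is the boundary of a small disk transverse to $X_2$, viewed as a loop in $X_0\cup X_1$.

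\begin{lemma}\label{lem:cut}
The map $h\mapsto tht^{-1}$ restricts to an isomorphism $\phi\colon L_-\to L_+$, and
\[
\SBr(S)=\big\langle\, \SBr(F),\ t \ \big|\ tht^{-1}=\phi(h)\ \ (h\in L_-),\ \ r=1\,\big\rangle,
\]
where $r$ is any word representing a meridian. Suppose that $|C\cap\Delta|\ge2$, and let $x,\eta,y$ be consecutive closed arcs of $C$ with $\eta$ crossing $\alpha$ (possibly $x=y$). Then the last relation can be taken to be $t^2xt^{-2}=y$.
\end{lemma}

\begin{proof}
The hypersurface $X_1$ is two-sided in $X_0\cup X_1$, and the loop $t$ crosses it once. In a loop of $X_1$ the point on $\alpha$ can be kept at rest. Transporting such loops to the base point along the first part of $t$ gives exactly the braids in $F$ whose moving strands avoid $\lambda_-$. This identifies $\pi_1(X_1)$ with $L_-$. The second part of $t$ identifies it with $L_+$. By van Kampen's theorem, $\pi_1(X_0\cup X_1)$ is the HNN extension of $\pi_1(X_0)=\SBr(F)$ along $\phi$, with stable letter $t$. By general position, adding the connected submanifold $X_2$ kills the normal closure of one meridian, and adding the $X_j$ with $j\ge3$ has no effect.

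Now let $m=|C\cap\Delta|\ge2$. Identify a neighbourhood of $C$ with $\{z\in\mathbb C/m\mathbb Z: |\operatorname{Im}z|<1\}$, so that $C$ is the real circle, $\alpha$ is the imaginary axis, and the decorating points are the half-integers. Consider the square of configurations
\[
\{s\pm\tfrac12\exp(i\vartheta)\}\cup\{s+j+\tfrac12 : 1\le j\le m-2\}\cup(\Delta\sm C),
\qquad (s,\vartheta)\in[-1,1]\times[0,\pi].
\]
Its sides $s=-1$ and $s=1$ are $x$ and $y$, and its other two sides are $t^2$. More than one point lies on $\alpha$ only at $(s,\vartheta)=(0,\pi/2)$, where the square crosses $X_2$ transversally. So $t^2xt^{-2}y^{-1}$ represents a meridian.
\end{proof}

\begin{lemma}\label{lem:tether}
Let $\lambda$ be a tether and $x$ a closed arc such that $\lambda,x$ form an embedded path. Then $\SBr(S)$ is generated by $\SBr(S\sm\lambda)$ and $x$. If a further closed arc $y$ extends this embedded path, then
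\[
\SBr(S)=\big\langle\,\SBr(S\sm\lambda),\ x\ \big|\ \Co\big(x,\SBr(S\sm(\lambda\cup x))\big),\ \Br(x,y)\,\big\rangle .
\]
\end{lemma}

\begin{proof}
The relations hold, and we use induction on the rank. In a disk, extend the path through all of $\Delta$. Both claims are then read off from Artin's presentation.

Otherwise choose a cut $\alpha$ missing the path. Choose a curve $C$ as above which contains just one decorating point and misses $\lambda$. Then $t\in\SBr(S\sm\lambda)$, so the first claim follows from Lemma~\ref{lem:cut} and induction.

For the second claim we have $\aleph\ge3$, so we can choose $C$ to miss $x$ too. Compare the presentations that Lemma~\ref{lem:cut} gives for $S$ and for $S\sm\lambda$. The same meridian serves for both. By the first claim, the group $L_-$ for $S$ is generated by $x$ and the group $L_-$ for $S\sm\lambda$. Also $\phi(x)=x$. So we pass from $\SBr(S\sm\lambda)$ to $\SBr(S)$ by enlarging $\SBr(F\sm\lambda)$ to $\SBr(F)$ and imposing $\Co(x,t)$. By induction, the enlargement adds the generator $x$ with the relations $\Co(x,\SBr(F\sm(\lambda\cup x)))$ and $\Br(x,y)$. All the added relations are among those stated.
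\end{proof}

From now on $\eta$ denotes a closed arc crossing the cut $\alpha$ exactly once. Put $M=\SBr(F\sm\eta)$, and let $\cA$ be the set of closed arcs in $F$ adjacent to $\eta$. Those at a given endpoint of $\eta$ are the tethers in $F\sm\eta$ with a given foot. By Lemma~\ref{lem:basic}(3), the set $\cA$ therefore consists of two $M$-orbits, one for each endpoint, when $\aleph\geq 3$.

\begin{proposition}\label{prop:split}
Let $\aleph\ge3$. The group
\[
N=\big\langle\,\SBr(F),\ \eta\ \big|\ \Co(\eta,M),\ \Br(\eta,\cA)\,\big\rangle
\]
maps isomorphically onto the subgroup of $\SBr(S)$ of braids whose algebraic intersection number with $\alpha$ is zero.
\end{proposition}

\begin{proof}
Since $F\sm\eta$ is connected, there are $x,y\in\cA$, ending at the same third point $w$, such that $x,\eta,y$ form a simple closed curve $C$ as in Figure~\ref{fig:C}. As $M$ commutes with $\eta$ in $N$, the relations $\Br(\eta,\cA)$ reduce to $\Br(x,\eta)$ and $\Br(\eta,y)$. Put
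\[
M_-=\SBr(F\sm(\lambda_-\cup x)),\qquad M_+=\SBr(F\sm(\lambda_+\cup y)).
\]
Apply Lemma~\ref{lem:tether} in $F$, first to the path $\lambda_-,x,y$ and then to the path $\lambda_+,y,x$. This gives
\begin{align*}
N&=\big\langle\, L_-,\ x,\ \eta\ \big|\ \Co(x,M_-),\ \Co(\eta,M),\ \Br(x,\eta),\ \Br(\eta,y),\ \Br(y,x)\,\big\rangle,\\
N&=\big\langle\, L_+,\ \eta,\ y\ \big|\ \Co(\eta,M),\ \Co(y,M_+),\ \Br(\eta,y),\ \Br(y,x),\ \Br(x,\eta)\,\big\rangle,
\end{align*}
where $y\in L_-$ in the first line and $x\in L_+$ in the second.

The rotation $t$ acts by $x\mapsto\eta\mapsto y\mapsto x$. It changes $\alpha$ by pushing a finger along $\lambda_+$ and past its end. Up to isotopy, it therefore takes a regular neighbourhood of $\alpha\cup\lambda_-\cup x$ to one of $\alpha\cup\eta$. Hence $\phi(M_-)=M$, and reversing $C$ gives $\phi(M)=M_+$. So the assignment
\[
h\mapsto\phi(h)\ \ (h\in L_-),\qquad x\mapsto\eta,\qquad\eta\mapsto y
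\]
carries the first presentation term by term to the second, and is an automorphism of $N$.

Form $N\rtimes\langle t\rangle$, with $\langle t\rangle\cong\mathbb Z$ acting by this automorphism. Its relations hold in $\SBr(S)$. Conversely they imply the relations of Lemma~\ref{lem:cut}, and they give $\eta=txt^{-1}$. So the evident maps between $N\rtimes\langle t\rangle$ and $\SBr(S)$ are mutually inverse. The projection to $\langle t\rangle$ is the intersection number with $\alpha$.
\end{proof}

%=========================================================
\section{A finite presentation for braid twist groups}\label{sec:bt}
%=========================================================

We keep the notation $F,\eta,M,\cA$ and pass to the kernels.

\begin{theorem}[Gluing formula]\label{thm:glue}
Let $\aleph\ge3$. Then
\[
K(S)=\big\langle\, K(F),\ \eta\ \big|\ \Co(\eta,K(F\sm\eta)),\ \Br(\eta,\cA)\,\big\rangle .
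\]
If $\aleph\ge4$, or if $F$ is a disk, then $\cA$ may be replaced by any two of its arcs, one at each endpoint of $\eta$.
\end{theorem}

\begin{proof}
Let $P$ be the group on the right, and put $M_0=K(F\sm\eta)=K(F)\cap M$. As $F\sm\eta$ still has a decorating point, $M$ maps onto $H_1(F)$. Hence $\SBr(F)=K(F)M$, that is,
\[
\SBr(F)=(K(F)\rtimes M)/D,\qquad D=\{(m^{-1},m): m\in M_0\}.
\]
Let $M$ act on $P$, by conjugation on $K(F)$ and trivially on $\eta$. An element of $M_0$ acts as conjugation by its own image in $P$. So the same formula defines a normal subgroup $D$ of $P\rtimes M$, which meets $P$ trivially. The quotient $(P\rtimes M)/D$ is generated by $\SBr(F)$ and $\eta$, subject to $\Co(\eta,M)$ and $\Br(\eta,\cA)$. It is thus the group $N$. By Proposition~\ref{prop:split}, $P$ embeds in $\SBr(S)$, and
\[
P\subset K(S)\subset N=PM .
\]
Since $K(S)\cap M=M_0\subset P$, we get $P=K(S)$.

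For the last claim it is enough that the $M$-orbit of each $\xi\in\cA$ is an $M_0$-orbit. If $F$ is a disk, then $M=M_0$. If $\aleph\ge4$, then the subgroup $M_\xi=\SBr(F\sm(\eta\cup\xi))$ fixes $\xi$ and maps onto $H_1(F)$, so $M=M_0M_\xi$.
\end{proof}

\begin{corollary}\label{cor:gen}
Let $\Sigma$ be a spine of $S$, and suppose that $\aleph\ge3$ or $k\le1$. Then the edges of $\Sigma$ generate $K(S)$, and so $K(S)=\BT(S)$. If $\aleph=2$ and $k=1$, they generate it freely.
\end{corollary}

\begin{proof}
If $k=0$, remove the leaves of the tree $\Sigma$ one at a time and use Lemma~\ref{lem:tether}. If $\aleph\ge3$, use Theorem~\ref{thm:glue} and induction on $k$. In the remaining case $\Sigma$ is a circle with two edges $x,\eta$. Lemma~\ref{lem:cut} gives $\SBr(S)=\langle x,t\mid t^2xt^{-2}=x\rangle$. This is the semidirect product of the free group on $x,\eta$ with $\langle t\rangle\cong H_1(S)$, where $t$ swaps $x$ and $\eta$.
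\end{proof}

The generators in \cite[\S4]{QZ} are the edges of the following spine. Write $\Delta=\{Z_1,\dots,Z_\aleph\}$ and $O=\{1,3,\dots,2g-1\}$. The edge $\sigma_i$ joins $Z_i$ to $Z_{i+1}$, and the edges $\tau_1,\dots,\tau_k$ join $Z_1$ to $Z_2$. The clockwise order at $Z_1$ is $\tau_k,\dots,\tau_1,\sigma_1$. The clockwise order at $Z_2$ is
\[
\sigma_2,\quad\sigma_1,\quad\text{the $\tau_s$ with $s\notin O$ in increasing order},\quad\text{the $\tau_s$ with $s\in O$ in decreasing order}.
\]

\begin{theorem}[{\cite[Theorem~4.1]{QZ}}]\label{thm:pre}
Let $\aleph\ge5$, or let $\aleph=4$ and $k\le2$. Put $x=\sigma_2^{\sigma_1}$ and $y=\sigma_2^{\sigma_3}$. Then $\BT(S)$ is presented as follows.
\begin{itemize}
\item Generators: $\sigma_1,\dots,\sigma_{\aleph-1}$ and $\tau_1,\dots,\tau_k$.
\item Relations:
\[
\begin{array}{ll}
\Co(\sigma_i,\sigma_j)&\text{for $|i-j|>1$},\\
\Br(\sigma_i,\sigma_j)&\text{for $|i-j|=1$},\\
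\Co(\tau_r,\sigma_i)&\text{for $i>2$},\\
\Br(\tau_r,x),\ \Br(\tau_r,y)&\text{for all $r$},\\
\Co(\tau_r^{\,y},\tau_s^{\,x})&\text{for $s<r$ and $s\notin O$},\\
\Co(\tau_r^{\,y^{-1}},\tau_s^{\,x})&\text{for $s<r$ and $s\in O$}.
\end{array}
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $S_r$ be a regular neighbourhood of the $\sigma_i$ and $\tau_1,\dots,\tau_r$. The first two lines present $K(S_0)$, and $K(S_k)=\BT(S)$. We pass from $S_{r-1}$ to $S_r$ by Theorem~\ref{thm:glue}, with $\eta=\tau_r$.

The arc $x$ joins $Z_1$ to $Z_3$, and $y$ joins $Z_2$ to $Z_4$. Both are adjacent to $\tau_r$, so the braid relations we need are $\Br(\tau_r,x)$ and $\Br(\tau_r,y)$. Two slides replace the edges $\sigma_1,\sigma_2$ of the spine by $x,y$. Contracting $x$ and $y$ then gives a spine of $S_{r-1}\sm\tau_r$ with edges
\[
\sigma_i\ \ (i>2),\qquad \tau_s^{\,xy^{-1}}\ \ (s<r,\ s\notin O),\qquad \tau_s^{\,xy}\ \ (s<r,\ s\in O).
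\]
This surface has $\aleph-2$ decorating points and rank $r-1$. By our hypothesis and Corollary~\ref{cor:gen}, these edges generate $K(S_{r-1}\sm\tau_r)$. The remaining relations say exactly that $\tau_r$ commutes with them.
\end{proof}

%=========================================================
\section{Finite presentations for spherical twist groups}\label{sec:st}
%=========================================================

\subsection{Braid groups associated to quivers with potential}

Let $\TT$ be a triangulation of a decorated marked surface $S$.

\begin{definition}[{\cite[Definition~5.1]{QZ}}]\label{def:Br}
The group $\Br(Q_\TT,W_\TT)$ is generated by the vertices of $Q_\TT$, subject to the following relations.
\begin{itemize}
\item[$1^\circ$] $\Co(a,b)$, when no arrow joins $a$ and $b$.
\item[$2^\circ$] $\Br(a,b)$, when exactly one arrow joins $a$ and $b$.
\item[$3^\circ$] $\Co(a^b,c)$, when $(a,b,c)$ is a term and no double arrow joins two of $a,b,c$.
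\item[$4^\circ$] $\Br(a^b,c)$, when $(a,b,c)$ is a term and $b\rightrightarrows c$.
\item[$5^\circ$] $\Co(c^{ae},b)$, when $(a,b,c)$ and $(e,b,c)$ are two terms and no arrow joins $a$ and $e$.
\item[$6^\circ$] $\Br(c^{ae},b)$ and $\Br(c^{ea},b)$, when $(a,b,c)$ and $(e,b,c)$ are two terms and $a\to e$.
\item[$7^\circ$] $\Co(e,f^{abc})$, when in the situation of $6^\circ$ there is also a term $(a,e,f)$.
\end{itemize}
\end{definition}

By $2^\circ$ and \eqref{eq:shift}, the three cyclic rotations of $3^\circ$ are equivalent. In $4^\circ$--$7^\circ$ we write $u,v$ for the common endpoints of $b$ and $c$, with $a$ at $u$ and $e$ at $v$ (Figure~\ref{fig:double}). In $6^\circ$ and $7^\circ$ we write $w$ for the common endpoint of $a$ and $e$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1]
\foreach \s in {0,6.3}{
\begin{scope}[shift={(\s,0)}]
\draw[thick,red](0,0)circle(1.2) (-1.2,0)--(-2.6,0) (1.2,0)--(0,0);
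\draw[red](-2.2,0)node[above]{$a$} (.2,0)node[below]{$e$} (0,-1.2)node[above]{$c$};
\draw(-.95,-.2)node{$u$} (.95,-.2)node{$v$};
\end{scope}}
\draw[dashed](1.2,0)--(-20:1.4) arc(-20:-172:1.4)--(-2.6,-.195);
\draw[dashed](-1.2,0)--(160:1) arc(160:11:1)--(0,.19);
\draw(-2.2,-.2)node[below]{$c^a$} (0,.7)node{$e^b$};
\draw[red](0,1.2)node[above]{$b$} (6.3,1.2)node[below]{$b$};
\begin{scope}[shift={(6.3,0)}]
\draw[dashed](-1.2,0)--(160:1.4) arc(160:-160:1.4)--(-1.2,0);
\draw(1.4,0)node[right]{$\ell$};
\end{scope}
\foreach \j in {-1.2,1.2,5.1,7.5}{\draw[fill=white](\j,0)circle(.07);}
\end{tikzpicture}
\caption{A neighbourhood of $b\cup c$ for a double arrow $b\rightrightarrows c$. Only the initial parts of $a$ and $e$ are drawn.}\label{fig:double}
\end{figure}

\begin{lemma}\label{lem:hold}
The braid twists along the edges of $\TT^*$ satisfy $1^\circ$--$7^\circ$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:basic}, which gives $1^\circ$ and $2^\circ$ at once. The arcs $a^b$ and $c$ are disjoint in $3^\circ$ and adjacent in $4^\circ$. The arcs $c^a$ and $e^b$ are disjoint in $5^\circ$ and adjacent at $w$ in $6^\circ$. With \eqref{eq:shift} this gives $5^\circ$ and the first relation of $6^\circ$, and swapping $a,e$ gives the second. In $7^\circ$, the arc $f^{abc}$ runs alongside $f,a,b,c$ and passes both $w$ and $v$ on the side away from $e$. So it is disjoint from $e$.
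\end{proof}

\subsection{The main result}

The \emph{backward flip} of $\TT$ at an arc $\gamma$ moves both endpoints of $\gamma$ clockwise along the surrounding quadrilateral to the next corners. The \emph{forward flip} is the inverse operation. We write $\beta'$ for the arc of the new triangulation corresponding to $\beta$.

\begin{theorem}[{\cite[Theorem~5.9 and Proposition~5.6]{QZ}}]\label{thm:main}
For every triangulation $\TT$ of a decorated marked surface $S$, sending each generator to its braid twist defines an isomorphism
\[
\kappa_\TT\colon\Br(Q_\TT,W_\TT)\longrightarrow\BT(S).
\]
If $\TT'$ is the backward flip of $\TT$ at $\gamma$, then $\theta^\flat_\gamma=\kappa_{\TT'}^{-1}\kappa_\TT$ and its inverse $\theta^\sharp_{\gamma'}$, which belongs to the forward flip, are given by
\[
\theta^\flat_\gamma(\beta)=\begin{cases}(\beta')^{\gamma'}&\text{if $\gamma\to\beta$ in $Q_\TT$,}\\ \beta'&\text{otherwise,}\end{cases}
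\qquad
\theta^\sharp_{\gamma'}(\beta')=\begin{cases}\beta^{\gamma^{-1}}&\text{if $\beta'\to\gamma'$ in $Q_{\TT'}$,}\\ \beta&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hold}, $\kappa_\TT$ is well defined. By \eqref{eq:count} and Corollary~\ref{cor:gen}, it maps onto $K(S)=\BT(S)$. If $\aleph\le2$, both groups are free on the edges of $\TT^*$, of which there are at most two. Let $\aleph\ge3$. We construct a left inverse of $\kappa_\TT$ by induction on the number of edges.

We shall choose an edge $\eta$ and cut $S$ along the corresponding arc of $\TT$. The result $F$ is again a triangulated decorated marked surface. Its quiver with potential is obtained by deleting the vertex $\eta$, so its relations are among those for $\TT$. By induction there is a homomorphism
\[
\psi\colon K(F)\to\Br(Q_\TT,W_\TT)
\]
sending each edge to the generator of the same name. We must extend $\psi$ by $\eta\mapsto\eta$. By Theorem~\ref{thm:glue}, it suffices to check in $\Br(Q_\TT,W_\TT)$ that
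\[
\text{(i) $\eta$ commutes with $\psi(K(F\sm\eta))$,}\qquad\text{(ii) $\eta$ braids with $\psi(\cA)$.}
\]
By \eqref{eq:count}, either $\aleph-2\ge3$ or $k-1\le1$. So by Corollary~\ref{cor:gen}, (i) can be checked on the edges of any spine of $F\sm\eta$. Also (ii) can be checked on one arc at each endpoint of $\eta$, unless $\aleph=3$ and $k=2$. In that event the valencies are $3,3,2$, so $\TT^*$ is a triangle with one doubled edge. This is Case~4 below.

\smallskip\noindent
\textbf{Case 1: there is no double arrow.} Suppose that $\TT^*$ has a cycle, and take $\eta$ on it. Choose another edge at each endpoint of $\eta$. Then $2^\circ$ gives (ii). Contracting these two edges gives a spine consisting of the edges disjoint from $\eta$ and one arc $a^b$ for each term $(a,b,\eta)$. So $1^\circ$ and $3^\circ$ give (i).

If $\TT^*$ is a tree, take $\eta$ ending at a leaf, and discard the triangle of this leaf from $F$. All surfaces involved are now disks, so $K=\SBr$. Lemma~\ref{lem:tether} then replaces Theorem~\ref{thm:glue}, and the same check at the other endpoint of $\eta$ applies.

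\smallskip\noindent
\textbf{Case 2: there is a double arrow $b\rightrightarrows c$ which is not as in $6^\circ$.} Take $\eta=b$. Since $\aleph\ge3$, there is a third edge $a$ at an endpoint $u$ of $b$. The arcs $a$ and $c^a$ are adjacent to $b$ at $u$ and at $v$. The relation $\Br(a,b)$ is $2^\circ$, and $\Br(c^a,b)$ is $4^\circ$ by \eqref{eq:shift}. This gives (ii).

Contract $a$, which turns $c$ into $c^a$. If $v$ has no third edge, contract $c^a$, and only edges disjoint from $b$ remain. If $v$ has a third edge $e$, contract $e$. This leaves one more edge, $c^{ae}$, which is not a loop because $a$ and $e$ are disjoint. So $1^\circ$ and $5^\circ$ give (i).

\smallskip\noindent
\textbf{Case 3: there is a double arrow as in $7^\circ$.} Take $\eta=e$. Then $\Br(e,a)$ and $\Br(e,b)$ give (ii). Contracting $f$ turns $a$ into $f^a$. Contracting $c$ turns $b$ into the loop $\ell$ of Figure~\ref{fig:double}. Sliding the $b$-end of $\ell$ along $f^a$ turns $\ell$ into $f^{abc}$. So $f^a$, $f^{abc}$ and the edges disjoint from $e$ form a spine of $F\sm e$. Now $3^\circ$, $7^\circ$ and $1^\circ$ give (i).

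\smallskip\noindent
\textbf{Case 4: there is a double arrow as in $6^\circ$, and $w$ has no third edge.} Then $a,b,c,e$ are the only edges, and $S$ is the torus with one marked point. Take $\eta=e$. The surface $F\sm e$ is an annulus decorated by $u$ alone. So $K(F\sm e)=1$ and (i) is empty. The group $M$ is generated by the push $\mu$ of $u$ along $\ell$. Thus $\cA$ consists of the arcs $\mu^j(b)$ and $a_j=\mu^j(a)$, for $j\in\mathbb Z$.

The arcs $\mu^j(b)$ lie in a neighbourhood of $b\cup c$, so they are words in $b,c$ by Corollary~\ref{cor:gen}. Their braid relations with $e$ therefore follow from the induction hypothesis for the spine $b\cup c\cup e$.

The arcs $a_{\pm1}$ follow $a$ and then go once around $\ell$. So they are $a^{bc}$ and $a^{c^{-1}b^{-1}}$, in some order. By \eqref{eq:shift} and $2^\circ$,
\begin{align*}
\Br(c^{ea},b)&\Longleftrightarrow\Br(c^e,a^b)\Longleftrightarrow\Br(e,a^{bc}),\\
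\Br(c^{ae},b)&\Longleftrightarrow\Br(c^a,e^b)\Longleftrightarrow\Br(a^{c^{-1}b^{-1}},e).
\end{align*}
Hence $e$ braids with $a_{-1},a_0,a_1$, where we omit $\psi$ from the notation. For one of the two orientations of $\ell$, the braid $a\mu a$ pushes $w$ along a loop disjoint from $\ell$, and so commutes with $\mu$. With this orientation, $a_ja_{j+1}=\mu^j(a\mu a\mu^{-1})\mu^{-j}$ is independent of $j$ in $K(F)$. Writing $p=a_j$ and $q=a_{j+1}$, we get $a_{j-1}=pqp^{-1}$ and $a_{j+2}=p^q$. If $e$ braids with $p$ and $q$, then by \eqref{eq:shift}
\[
\Br(e,a_{j-1})\Longleftrightarrow\Br(e^p,q)\Longleftrightarrow\Br(q^e,p)\Longleftrightarrow\Br(p^q,e)\Longleftrightarrow\Br(e,a_{j+2}).
\]
By induction in both directions, $e$ braids with every $a_j$. This gives (ii) and proves that $\kappa_\TT$ is an isomorphism.

\smallskip
Finally, consider the backward flip at $\gamma$. It keeps the closed arc $\gamma$. The two sides of the quadrilateral that follow $\gamma$ clockwise in their triangles exchange their decorating points, and their dual half-edges are moved by the braid twist $\gamma$. All other half-edges stay in place. As $Q_\TT$ has no $2$-cycles, we get $\beta'=\gamma\beta\gamma^{-1}$ in $\BT(S)$ if $\gamma\to\beta$, and $\beta'=\beta$ otherwise. Since the flip reverses the arrows at $\gamma$, both formulas follow.
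\end{proof}

Let $\Gamma_\TT$ be the Ginzburg dg algebra of $(Q_\TT,W_\TT)$. Its simple modules $S_\gamma$ are spherical objects of the 3-Calabi--Yau category $\mathcal D_{fd}(\Gamma_\TT)$, and their twists $\phi_{S_\gamma}$ generate the \emph{spherical twist group} $\ST(\Gamma_\TT)$. By \cite[Theorem~1]{Q1}, in the conventions of \cite{QZ}, the assignment $\gamma\mapsto\phi_{S_\gamma}$ is an isomorphism from the subgroup of $\BT(S)$ generated by the edges of $\TT^*$ onto $\ST(\Gamma_\TT)$. Composing it with $\kappa_\TT$, as Qiu and Zhou do, gives the categorical form of the theorem.

\begin{corollary}[{\cite[Corollary~5.10]{QZ}}]\label{cor:st}
The twists $\phi_{S_\gamma}$, with the relations $1^\circ$--$7^\circ$ of Definition~\ref{def:Br}, form a finite presentation of $\ST(\Gamma_\TT)$.
\end{corollary}

\end{document}
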